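\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\dibar}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The Oka property up to the boundary]
{A short proof of the Oka property on compact strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a fiber bundle over the closure of a strongly pseudoconvex domain $D$
in a Stein manifold, of class $\cC^r$ up to the boundary and holomorphic over $D$.
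Drinovec Drnov\v sek and Forstneri\v c proved that sections of $X$ have the Oka
property if the fiber enjoys the Convex approximation property. We give a shorter
proof, which includes approximation up to the boundary and allows any compact
parameter set in a Euclidean space. It repeats one extension step finitely many
times, and it uses neither Theorems A and B up to the boundary nor the parametric
Oka principle.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $S$ is a Stein manifold, $D\Subset S$ is a strongly pseudoconvex domain
with $\cC^\ell$ boundary $(\ell\ge2)$, and $r\in\{0,1,\ldots,\ell\}$. A map on $\bar D$
is {\em of class $\cA^r$} if it is of class $\cC^r$ and holomorphic in $D$.
Our subject is the main theorem of Drinovec Drnov\v sek and Forstneri\v c \cite{DF2}.
Its statement involves two notions.

\begin{definition}
A complex manifold $Y$ has the {\em Convex approximation property} (CAP) if, for all $n$
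and all compact convex sets $K\subset\C^n$, the entire maps $\C^n\to Y$ are uniformly
dense on $K$ among the maps to $Y$ that are holomorphic near $K$.
\end{definition}

\begin{definition}
An {\em $\cA^r_Y(D)$-bundle} is a fiber bundle $X\to\bar D$ with fiber $Y$ whose local
trivializations are of class $\cC^r$ and holomorphic over $D$. We write $X_z$ for the
fiber over $z$, and $\Gamma^r_\cA(D,X)$ for the space of sections of class $\cA^r$
with the $\cC^r$ topology.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{DF2}}]
\label{main}
Let $X\to\bar D$ be an $\cA^r_Y(D)$-bundle whose fiber $Y$ enjoys {\rm CAP}.
\begin{itemize}
\item[(i)] Each homotopy class of continuous sections meets $\Gamma^r_\cA(D,X)$.
\item[(ii)] Each path of continuous sections with endpoints in $\Gamma^r_\cA(D,X)$ is
homotopic, relative to its endpoints, to a path in $\Gamma^r_\cA(D,X)$.
\end{itemize}
\end{theorem}

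We prove this as a case of Theorem \ref{main-bis}. That theorem also contains the sharper
form \cite[Theorem 6.1]{DF2}, with approximation on compact sets that may meet $bD$.

Over Stein manifolds without boundary the result is due to Forstneri\v c \cite{F06},
following Grauert and Gromov. Like the authors of \cite{DF2}, we take it as known.
The problem is to reach the boundary, beyond which $X$ is not defined.
The proof in \cite{DF2} first embeds any given section in a dominating spray.
This takes an induction of its own, together with Theorems A and B for vector bundles of
class $\cA^r$ \cite{Heu,Lei}. A second induction extends a section across convex bumps.
Part (ii) needs one-parameter versions of both inductions and of the Oka principle.
The splitting lemma behind the gluing of sprays was simplified in \cite{F07}.
The recent version for Zygmund classes \cite{F26} still passes through Cartan's lemma and
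Theorem A up to the boundary, with and without parameters.

Two observations let us omit the linear theory and the preliminary construction of sprays.

The first is that {\em domination can be restored at no cost after each approximation}.
When a spray is continued approximately over a bump, it may cease to dominate there.
We add new parameters over the bump, in a ball as small as necessary, and leave them
untouched in the gluing. The old parameters then give domination over the old domain, and
the new ones give it over the bump. So the induction carries its own spray, starting from
the empty set.

The second is that {\em a section of class $\cA^r$ over a suitable set factors exactly
through an entire map}; see (\ref{factor}). Approximation in the $\cC^r$ norm, dependence
on parameters, and the condition of fixed ends thereby become questions about functions.
Both parts of Theorem \ref{main} follow from one argument, which uses the Oka principle
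only without parameters.

We have not seen these two devices used in this way before. The other ingredients are known.
Gluing sprays across bumps comes from \cite{F06,DF1,DF2}, and our fixed point equation is a
form of the one in \cite[Lemma 3.2]{F07}. The Stein neighborhoods of \S3 are those of
Poletsky \cite{Pol}; we include a condensed version of his proof. Real parameters are treated
as complex variables as in \cite[\S4]{Pol} and \cite[\S6]{F24}. Adding a Euclidean factor to
the source before applying the Oka principle is related to the mapping cylinders of
L\'arusson \cite{Lar}.

Two further theorems of \cite{DF2} follow at once from the Stein neighborhoods.
This route to them is that of \cite{F07,Pol} and is not new. We record it for completeness.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DF2}}]
\label{maps}
Let $Y$ be any complex manifold. The maps $\bar D\to Y$ of class $\cA^r$ form a complex Banach
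manifold, in which the maps that extend holomorphically to neighborhoods of $\bar D$ are dense.
\end{theorem}

In \S2 we fix notation and state the three results that we quote. Stein neighborhoods and
Theorem \ref{maps} are treated in \S3, and the factorization in \S4. The extension step is
Proposition \ref{step} in \S5, and the induction is carried out in \S6.

\section{Sprays and Cartan pairs}
A {\em convex body} is a compact convex set in $\C^n$ with nonempty interior.
A {\em strongly pseudoconvex body} is the closure of a relatively compact, possibly
disconnected, strongly pseudoconvex domain with $\cC^\ell$ boundary in a Stein manifold.
The empty set counts as a body of both kinds. If $B$ is a body or a product of bodies, $\cA^r(B)$
is the Banach space of holomorphic functions on its interior whose derivatives of order
$\le r$ extend continuously to $B$. Besides textbook Stein theory, we use the following results.

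\begin{theorem}[{\cite{LR,MP}; see also \cite[\S3]{DF1}}]
\label{dbar}
On a strongly pseudoconvex body $B$ there is a linear operator $T$, bounded in the $\cC^r$ norms,
with $\dibar T\omega=\omega$ for every $\dibar$-closed $(0,1)$-form $\omega$ that is of class
$\cC^r$ on $B$ and smooth in its interior.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 24]{FFW}}]
\label{Mergelyan}
For a strongly pseudoconvex body $B$, the functions holomorphic near $B$ are dense in $\cA^r(B)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{F06}}]
\label{Oka}
Consider a holomorphic fiber bundle over a Stein manifold $W$ whose fiber enjoys {\rm CAP}.
A continuous section that is holomorphic near a compact $\cO(W)$-convex set $K$ is homotopic to a
holomorphic section, through sections that are as close to it as desired on $K$.
\end{theorem}

Fix compact sets $Q_0\subset Q\subset\R^k\subset\C^k$. A map on $Q\times B$ is {\em of class $\cA^r$}
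if it is so for each fixed $p\in Q$, and its derivatives of order $\le r$ in the remaining variables are
jointly continuous. Closeness in the $\cC^r$ norm is always uniform in $p$.
A {\em family} is a continuous map $f\colon Q\times\bar D\to X$ with $f(p,z)\in X_z$.

\begin{definition}
A {\em spray} over a body $A\subset\bar D$ is a map $F\colon Q\times A\times P\to X$ of class $\cA^r$ with
$F(p,z,t)\in X_z$, where $P$ is a closed ball centered at $0\in\C^N$. Its {\em core} is $F(\cdot,\cdot,0)$.
It is {\em dominating} if $\di_tF(p,z,0)$ maps $\C^N$ onto the tangent space of $X_z$ for all $(p,z)$.
A family is {\em thick over $A$} if its restriction to $Q\times A$ is the core of a dominating spray.
Every family is thick over $\emptyset$, with $N=0$.
\end{definition}

By Cauchy's formula, $\di_tF(\cdot,\cdot,0)$ is again of class $\cA^r$.

\begin{definition}
Bodies $C\subset B$ form a {\em Runge pair} in a Stein manifold $\Sigma$ if either $\Sigma=\C^n$ and both are
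convex, or both are strongly pseudoconvex and $\cO(\Sigma)$-convex.
Compact sets $A,B\subset\bar D$ form an {\em admissible Cartan pair} if
\begin{itemize}
\item[(i)] $A$ and $A\cup B$ are strongly pseudoconvex bodies,
\item[(ii)] $A\setminus B$ and $B\setminus A$ have disjoint closures, and
\item[(iii)] $C=A\cap B$ and $B$ form a Runge pair, either in $\Sigma=D$, or in $\Sigma=\C^n$ with respect to
a holomorphic chart. In the second case $X$ is required to be trivial over $B$.
\end{itemize}
\end{definition}

In both cases of (iii), $X|_B$ is the restriction of a holomorphic bundle over $\Sigma$ with fiber $Y$.
For a Runge pair, $\cO(\Sigma)$ is dense in $\cA^r(C)$ and in $\cA^r(B)$: use dilation or
Theorem \ref{Mergelyan}, and then the Oka--Weil theorem.

\begin{lemma}
\label{Cousin}
For an admissible Cartan pair there are bounded linear operators $\alpha\colon\cA^r(C)\to\cA^r(A)$ and
$\beta\colon\cA^r(C)\to\cA^r(B)$ with $\alpha u-\beta u=u$ on $C$.
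\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function equal to $0$ near $\overline{A\setminus B}$ and to $1$ near
$\overline{B\setminus A}$. Extended by zero, $\omega=u\,\dibar\chi$ is a closed form of class $\cC^r$ on $A\cup B$.
With $T$ from Theorem \ref{dbar}, set $\alpha u=\chi u-T\omega$ and $\beta u=(\chi-1)u-T\omega$.
\end{proof}

We shall use three elementary facts.

(S) If $c\in\cA^r(B\times P)$, then $b\mapsto c(\cdot,b(\cdot))\in\cA^r(B)$ is holomorphic on the set of
$b\in\cA^r(B)^N$ with values in the interior of $P$. On bounded sets its norm is $O(\|c\|_{\cC^r})$.
Indeed, the chain rule gives continuity and the bound, and holomorphy can then be tested by point evaluations.

(T1) Consider a bundle with manifold fibers over a compact metric space $W$, and a closed set $W_0\subset W$.
A continuous section over $W_0$ extends to a neighborhood of $W_0$. Hence, given a section over $W$, any
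homotopy of its restriction to $W_0$ extends to a homotopy of the whole section.

(T2) Call a homotopy {\em small on $W_0$} if it stays uniformly close to its initial section there.
Suppose that the bundle is the restriction of a smooth one. A homotopy over $W$ that is small on $W_0$ can be
changed, keeping its ends, so as to agree on $W_0$ with any other small homotopy having the same ends there.
To see this, join the two on $W_0$ by geodesics in the fibers and apply (T1) on $W\times[0,1]$.

\section{Stein neighborhoods and approximation of functions}
A continuous section of a holomorphic submersion over a compact set $L$ is {\em locally approximable} if each
point has a compact neighborhood in $L$ on which the section is a uniform limit of sections holomorphic near
that neighborhood. The first assertion below is essentially Poletsky's theorem \cite[Theorem 3.1]{Pol}.
We follow his argument, using the logarithms from Demailly's proof of Siu's theorem \cite{Dem}, so that
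one patching suffices.

\begin{lemma}
\label{Stein}
Let $h\colon Z\to\Sigma$ be a holomorphic submersion onto a Stein manifold, and let $\phi$ be a locally
approximable section over a compact $\cO(\Sigma)$-convex set $L$. Then $\phi(L)$ has a Stein neighborhood $\Omega$.
Moreover, there are a holomorphic map $\iota\colon\Omega\to\C^M$ and a holomorphic map $\pi$ from a neighborhood of
$(h,\iota)(\Omega)$ in $\Sigma\times\C^M$ to $\Omega$ such that
\begin{equation}
\label{retract}
	h(\pi(x,w))=x,\qquad \pi(h(y),\iota(y))=y .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\phi$ continuously to a neighborhood of $L$. Put $\Delta(y)={\rm dist}(y,\phi(h(y)))$ for a Riemannian
distance on $Z$. Choose $\delta>0$ and finitely many small open sets $U_j$ covering $L$ with two properties:
the set $Z_j=\{h\in\bar U_j,\ \Delta\le\delta\}$ is a compact subset of a chart on $Z$ of the form $(h,w_j)$,
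and $\phi$ is approximable on $L\cap\bar U_j$. Choose smooth functions $\chi_j\colon\Sigma\to[0,1]$, compactly
supported in $U_j$, with $\max_j\chi_j=1$ on a neighborhood $U_0$ of $L$.

Given $\e>0$, there are a Stein neighborhood $\Sigma_\e\subset U_0$ of $L$ and holomorphic maps $g_j$ on
$\Sigma_\e\cap U_j$ with $|g_j-w_j\circ\phi|<\e$. On $Z_j$ the functions $|w_j-w_j\circ\phi\circ h|$ and $\Delta$
are comparable. Hence the plurisubharmonic functions
\[
	u_j=\log\bigl(|w_j-g_j\circ h|^2+\e^2\bigr)
	\quad\text{satisfy}\quad \bigl|u_j-\log(\Delta^2+\e^2)\bigr|\le c ,
\]
with $c>0$ independent of $\e$. Choose a smooth function $\tau$ on $\Sigma$, also independent of $\e$, such that
all $\tau+3c\chi_j$ are strongly plurisubharmonic. On $\{h\in\Sigma_\e,\ \Delta<\delta\}$ set
\[
	u=\max\bigl\{u_j+(\tau+3c\chi_j)\circ h \ :\ h\in U_j\bigr\}.
\]
Each term is strongly plurisubharmonic, since $u_j$ is so on the fibers of $h$. A term with $\chi_j=0$ is smaller
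than a term with $\chi_i=1$. Thus $u$ is continuous and strongly plurisubharmonic, and
$u-\log(\Delta^2+\e^2)$ is bounded independently of $\e$. For small $\e$, the set $\Omega=\{u<\log\e\}$ therefore
contains $\phi(L)$ and lies in $\{\Delta<\delta/2\}$. If $\psi$ is a smooth plurisubharmonic exhaustion of
$\Sigma_\e$, then $\psi\circ h+(\log\e-u)^{-1}$ is a continuous strongly plurisubharmonic exhaustion of $\Omega$.
So $\Omega$ is Stein \cite{Nar}.

Let $\iota\colon\Omega\to\C^M$ be a holomorphic embedding, and let $\nu$ be a holomorphic complement of
$d\iota(\ker dh)$ in $\Omega\times\C^M$. The map $\nu\ni(y,\xi)\mapsto(h(y),\iota(y)+\xi)$ is biholomorphic near
the zero section. Its inverse, followed by the projection to $\Omega$, is $\pi$.
\end{proof}

We apply this to sets of one kind only. Let $C\subset B$ be a Runge pair in $\Sigma$, and let $P\subset\C^N$ be a
convex body, with $0\in P$ unless $Q_0=\emptyset$. In $\wh\Sigma=\C^k\times\Sigma\times\C^N$, with points
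$x=(p,z,t)$, set
\begin{equation}
\label{model}
\begin{aligned}
	L_0&=Q_0\times B\times\{0\}, &\qquad L_1&=Q\times C\times P,\\
	L&=L_0\cup L_1, & L'&=Q\times B\times P .
\end{aligned}
\end{equation}
We call $L$ a {\em model set}. Taking $C=B$ shows that $L'$ is one too. A map on $L$ is of class $\cA^r$ if it
is so on $L_0$ and on $L_1$.

\begin{lemma}
\label{linear}
Let $v$ be a function of class $\cA^r$ on a model set $L$.
\begin{itemize}
\item[(a)] There are functions $w$ of class $\cA^r$ on $L'$ that equal $v$ on $L_0$ and are arbitrarily
$\cC^r$-close to $v$ on $L_1$.
\item[(b)] The function $v$ is a uniform limit on $L$ of functions in $\cO(\wh\Sigma)$, and $L$ is
$\cO(\wh\Sigma)$-convex.
\item[(c)] Every section of class $\cA^r$ over $L$ of a holomorphic submersion onto $\wh\Sigma$ is locally
approximable. Hence Lemma \ref{Stein} applies to it.
\end{itemize}
\end{lemma}

\begin{proof}
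Dilating in $t$ and approximating by polynomials in $t$ shows that $\cO(\Sigma\times\C^N)$ is dense in
$\cA^r(C\times P)$ and in $\cA^r(B\times P)$.

(a) The continuous map $Q_0\ni p\mapsto v(p,\cdot,0)\in\cA^r(B)$ extends to $Q$ by the Tietze--Dugundji theorem.
After subtracting the extension we may assume that $v=0$ on $L_0$. For each $p\in Q$ choose
$g_p\in\cO(\Sigma\times\C^N)$ close to $v(p,\cdot,\cdot)$ in $\cA^r(C\times P)$. If $p\in Q_0$, subtract $g_p(z,0)$,
so that $g_p$ vanishes at $t=0$. Patch finitely many $g_p$ by a partition of unity on $Q$, in which the weights
belonging to points $p\notin Q_0$ vanish on $Q_0$.

(b) By a partition of unity and the Weierstrass theorem in $p$, every function of class $\cA^r$ on $L'$ is a
uniform limit of functions in $\cO(\wh\Sigma)$. With (a) this gives the first claim. The product $L'$ is
$\cO(\wh\Sigma)$-convex. If $x_0=(p_0,z_0,t_0)\in L'\setminus L$, choose $g\in\cO(\Sigma)$ with
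$g(z_0)=1>\sup_C|g|$. Choose also a function $a$, either linear in $t$ or continuous in $p$, with $a(x_0)=1$ and
$a|_{L_0}=0$. For large $m$, an approximation of $ag^m$ separates $x_0$ from $L$.

(c) Near any point of $B$ there are coordinates in which both $B$ and $C$ are convex. For strongly pseudoconvex
bodies this is Narasimhan's lemma; at a common boundary point, strong convexity of $B$ implies that of $C\subset B$.
Intersecting $L$ with a product of small closed balls centered at a point of $L$ thus gives another model set.
On it the section takes values in one chart, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Shrink $S$ so that $\bar D$ is $\cO(S)$-convex. Then $\bar D$ is a model set with $k=N=0$. Let $f$ be a section of
class $\cA^r$ over $\bar D$ of $S\times Y\to S$, or of any holomorphic submersion onto $S$. Take $\iota,\pi$ from
Lemma \ref{Stein} and put $v=\iota\circ f$. By Theorem \ref{Mergelyan}, $v$ is a $\cC^r$ limit of maps $v_j$
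holomorphic near $\bar D$. The sections $\pi(\cdot,v_j(\cdot))$ then converge to $f$.

The matrix $e(z)=\di_w(\iota\circ\pi)(z,v(z))$ is an idempotent of class $\cA^r$. By the inverse function theorem,
$(z,\xi)\mapsto\pi(z,v(z)+\xi)$ is an isomorphism of class $\cA^r$ from a neighborhood of the zero section in the
bundle ${\rm im}\,e$ onto a neighborhood of $f(\bar D)$ over $\bar D$. This gives a chart at $f$ in the Banach space
$e\cdot\cA^r(\bar D)^M$. The transition maps are holomorphic by (S), applied locally in $z$.
\end{proof}

\section{Factorization through an entire map}
The next result is Lemma \ref{linear}(a) for sections. It is the only place where CAP is used.

\begin{lemma}
\label{Runge}
Let $h\colon Z\to\wh\Sigma$ be a holomorphic fiber bundle whose fiber enjoys {\rm CAP}. With the notation
(\ref{model}), let $\phi$ be a continuous section over $L'$ that is of class $\cA^r$ on $L$. Then there are sections
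$H$ of class $\cA^r$ over $L'$ that equal $\phi$ on $L_0$, are arbitrarily $\cC^r$-close to $\phi$ on $L_1$, and are
joined to $\phi$ by a homotopy that is arbitrarily small on $L$.
\end{lemma}

\begin{proof}
Extend $\phi$ continuously to a Stein neighborhood $W$ of $L'$. Let $\iota,\pi$ be given by Lemma \ref{Stein} for
$\phi|_L$, and put $v=\iota\circ\phi$ near $L$. By Lemma \ref{linear}(b), the graph $\Gamma$ of $v|_L$ is
holomorphically convex in $W\times\C^M$. Let $\theta$ be a cutoff function on $W\times\C^M$, equal to $1$ near
$\Gamma$ and supported in a small neighborhood of $\Gamma$. For $0\le\lambda\le1$ set
\[
	\pi_\lambda(x,w)=\pi\bigl(x,\,v(x)+\lambda\,\theta(x,w)(w-v(x))\bigr),
\]
to be read as $\phi(x)$ where $\theta=0$. These are continuous sections of the pullback of $Z$ to $W\times\C^M$,
with $\pi_0(x,w)=\phi(x)$ and $\pi_1=\pi$ near $\Gamma$. By Theorem \ref{Oka}, $\pi_1$ is homotopic to a
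holomorphic section $G\colon W\times\C^M\to Z$, through sections as close as we wish to $\pi$ on a fixed compact
holomorphically convex neighborhood of $\Gamma$.

By (\ref{retract}), the fiber preserving holomorphic map $y\mapsto G(h(y),\iota(y))$ is close to the identity on a
fixed neighborhood of $\phi(L)$. So it has a holomorphic inverse $\Theta$ near $\phi(L)$, also close to the identity.
The map $v'=\iota\circ\Theta\circ\phi$ is of class $\cA^r$ on $L$, is uniformly close to $v$, and satisfies
\begin{equation}
\label{factor}
	\phi(x)=G(x,v'(x)),\qquad x\in L .
\end{equation}
Now keep $G$ fixed and apply Lemma \ref{linear}(a) to $v'$, obtaining $w\colon L'\to\C^M$. Put $H(x)=G(x,w(x))$.
This is defined on all of $L'$ because $G$ is entire in the second variable. By (\ref{factor}) it equals $\phi$ on
$L_0$ and is $\cC^r$-close to $\phi$ on $L_1$. Restricting the homotopy from $\pi_0$ through $\pi_1$ to $G$ to the
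graph of $w$ joins $\phi$ to $H$. This homotopy is small on $L$, since $w$ is close to $v$ there.
\end{proof}

\section{Extending a spray across a Cartan pair}

\begin{proposition}
\label{step}
Let $X\to\bar D$ be an $\cA^r_Y(D)$-bundle whose fiber enjoys {\rm CAP}, and let $(A,B)$ be an admissible Cartan pair.
Let $f$ be a family that is of class $\cA^r$ on $Q_0\times\bar D$ and thick over $A$. Then $f$ is homotopic, relative to
$Q_0\times\bar D$, to a family that is thick over $A\cup B$. On $Q\times A$ the homotopy can be chosen of class $\cA^r$
and arbitrarily $\cC^r$-close to $f$.
\end{proposition}

\begin{proof}
Let $F\colon Q\times A\times P\to X$ be a dominating spray with core $f$. Put $C=A\cap B$ and use the notation
(\ref{model}). If $A=\emptyset$, Steps 1 and 3 are void and $u=0$ below.

{\em Step 1: Inverting $F$ over $C$.}
The map $(p,z)\mapsto\ker\di_tF(p,z,0)$, from the model set $Q\times C$ to a Grassmannian, is of class $\cA^r$.
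By Lemma \ref{linear}(c) its graph has a Stein neighborhood. There the tautological subbundle of the trivial bundle with
fiber $\C^N$ has a holomorphic complement. Pulling it back gives a complement $E$ of $\ker\di_tF(\cdot,\cdot,0)$ of class
$\cA^r$ over $Q\times C$.

Shrink $P$ so that $\di_tF$ is surjective on $Q\times A\times P$ and $\di_tF|_E$ is bijective on $L_1$. Rescale so that
$P$ is the unit ball. For $x=(p,z,t)\in L_1$ and $y\in X_z$ near $F(x)$, the implicit function theorem gives a unique small
vector $\gamma(x,y)\in E_{p,z}$ with
\begin{equation}
\label{gamma}
	F\bigl(p,z,t+\gamma(x,y)\bigr)=y .
\end{equation}
The map $\gamma$ is of class $\cA^r$, and $\gamma(x,F(x))=0$. From now on $F$, $P$ and $\gamma$ are fixed.

{\em Step 2: Approximation, and new parameters.}
Apply (T1) to the homotopy $F(p,z,\lambda t)$. This gives a continuous section $\phi$ over $L'$ that equals $F$ on $L_1$
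and equals $f$ where $t=0$. It is of class $\cA^r$ on $L$, so Lemma \ref{Runge} gives a section $H$ over $L'$.
Let $\iota,\pi$ be the maps of Lemma \ref{Stein} for $H$, and set
\[
	\wt H(x,s)=\pi\bigl(x,\iota(H(x))+s\bigr),\qquad x\in L',\ s\in\C^M,\ |s|\le\delta .
\]
By (\ref{retract}), $\wt H(x,0)=H(x)$ and $\di_s\wt H(x,0)$ is surjective for every $x\in L'$. For $x\in L_1$ put
$c(x,s)=\gamma(x,\wt H(x,s))$. By choosing first $H$ close to $F$ on $L_1$ and then $\delta$ small, we make
\[
	\eta=\sup_{p,s}\|c(p,\cdot,\cdot,s)\|_{\cA^r(C\times P)}
\]
as small as we please. Note that $c(p,z,0,0)=0$ for $p\in Q_0$.

{\em Step 3: Gluing.}
Let $\alpha,\beta$ be the operators of Lemma \ref{Cousin}, acting componentwise. Choose $R>0$ such that
$|\alpha u|,|\beta u|<1/4$ whenever $u\in\cA^r(C)^N$ and $\|u\|\le2R$. For $p\in Q$, $|t|<1/2$ and $|s|<\delta$ consider
the equation
\begin{equation}
\label{fixed}
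	u=c(p,\,\cdot\,,t+\beta u,s).
\end{equation}
By (S), the right side is continuous in all variables, holomorphic in $(u,t,s)$, and of norm $O(\eta)$ for $\|u\|<2R$.
The constant does not depend on $M$ or $\delta$, because $s$ enters only as a parameter. For small $\eta$, the Cauchy
estimates show that the right side is a contraction of the ball $\|u\|\le R$. Its fixed point $u=u(p,t,s)$ is a uniform limit
of iterates, so it is continuous, and holomorphic in $(t,s)$. Both $u$ and $\di_tu(p,0,0)$ are $O(\eta)$.
By uniqueness, $u_0(p):=u(p,0,0)$ vanishes for $p\in Q_0$.

Since $\alpha u=\beta u+u$ on $C$, equations (\ref{gamma}) and (\ref{fixed}) give
\begin{equation}
\label{glued}
	F\bigl(p,z,t+\alpha u(z)\bigr)=\wt H\bigl(p,z,t+\beta u(z),s\bigr),\qquad z\in C .
\end{equation}
The left side is defined for $z\in A$ and the right side for $z\in B$. Together they form a spray $F'$ over $A\cup B$
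with parameter $(t,s)$.

{\em Step 4: Domination and homotopy.}
Over $A$, the map $t\mapsto t+\alpha u(z)$ has invertible derivative at $(t,s)=0$, and $\di_tF$ is surjective.
Over $B$, the map $(t,s)\mapsto(t+\beta u(z),s)$ has invertible derivative at $0$, and $\di_s\wt H$ is surjective where $s=0$.
Hence $F'$ is dominating over $A\cup B$.

Let $g$ be the core of $F'$. Over $Q\times A$ we join $f$ to $g$ by $F(p,z,\lambda\,\alpha u_0(z))$, $0\le\lambda\le1$.
This homotopy is of class $\cA^r$, is $\cC^r$-close to $f$, and is constant for $p\in Q_0$. Over $Q\times B$ we join $f$ to $g$
by the homotopy of Lemma \ref{Runge} at $t=0$, followed by $H(p,z,\lambda\,\beta u_0(z))$. This one is small on
$(Q\times C)\cup(Q_0\times B)$. By (T2) we may assume that it agrees with the first homotopy on $Q\times C$ and is constant on
$Q_0\times B$. By (T1), the resulting homotopy over $Q\times(A\cup B)$ extends to a homotopy of $f$ that is constant on
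$Q_0\times\bar D$.
\end{proof}

\section{The Oka property up to the boundary}
A compact set $K\subset\bar D$ is {\em $\cA(D)$-convex} if each point of $\bar D\setminus K$ is separated from $K$ by the
modulus of a function in $\cA^0(\bar D)$.

\begin{theorem}
\label{main-bis}
Let $X\to\bar D$ be an $\cA^r_Y(D)$-bundle whose fiber enjoys {\rm CAP}. Let $K\subset\bar D$ be a compact $\cA(D)$-convex
set, $U\subset S$ an open set containing $K$, and $Q_0\subset Q\subset\R^k$ compact sets. Suppose that the family
$f\colon Q\times\bar D\to X$ is of class $\cA^r$ on $Q_0\times\bar D$ and on $Q\times(U\cap\bar D)$. Then there are an open set
$V$ with $K\subset V\subset U$ and a homotopy of families $f^\lambda$ $(0\le\lambda\le1)$, with $f^0=f$, such that
\begin{itemize}
\item[(i)] $f^\lambda=f$ on $Q_0\times\bar D$ for all $\lambda$,
\item[(ii)] $f^1$ is of class $\cA^r$ on $Q\times\bar D$, and
\item[(iii)] every $f^\lambda$ is of class $\cA^r$ on $Q\times(V\cap\bar D)$, and its $r$-jet in $z$ is as close as desired to
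that of $f$, uniformly on $Q\times K$ and in $\lambda$.
\end{itemize}
\end{theorem}

The cases $(Q,Q_0)=(\{0\},\emptyset)$ and $([0,1],\{0,1\})$ are the two parts of \cite[Theorem 6.1]{DF2}.
With $K=U=\emptyset$ they give Theorem \ref{main}.

Write $\bar D=\{\rho\le0\}$, where $\rho$ is strongly plurisubharmonic and of class $\cC^\ell$ near $\bar D$, with $d\rho\ne0$ on $bD$.
By Whitney approximation in $D$ we may assume that $\rho$ is smooth there. All sublevel sets below are taken in $\bar D$.

\begin{lemma}
\label{bumps}
Let $\chi\colon S\to[0,1]$ be smooth. For small $\e>0$ there are bodies
\[
	\{\rho+\e\chi\le0\}=A_0\subset A_1\subset\cdots\subset A_m=\bar D
\]
such that $A_j=A_{j-1}\cup B_j$ for an admissible Cartan pair $(A_{j-1},B_j)$.
\end{lemma}

\begin{proof}
By Narasimhan's lemma, $bD$ is covered by the interiors of closed coordinate balls $V_1,\ldots,V_m$, centered on $bD$, in which
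$\rho$ has positive definite real Hessian. Take them so small that $X$ is trivial over each $V_j\cap\bar D$. Choose smooth functions
$\theta_j\ge0$, supported in the interior of $V_j$, whose sum is $1$ near $bD$. Set
\[
	\rho_j=\rho+\e\chi\sum_{i>j}\theta_i,\qquad A_j=\{\rho_j\le0\},\qquad B_j=A_j\cap V_j .
\]
For small $\e$ we have $A_0=\{\rho+\e\chi\le0\}$, each $A_j$ is a strongly pseudoconvex body, and each $\rho_j$ is convex on every $V_i$.
So $B_j$ and $A_{j-1}\cap B_j=A_{j-1}\cap V_j$ are convex bodies. Finally, $A_j\setminus A_{j-1}\subset{\rm supp}\,\theta_j$, while
$A_{j-1}\setminus B_j$ misses $V_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-bis}]
{\em Part 1: $K=\emptyset$.}
For small $\e>0$ the pair $(\emptyset,\{\rho\le-\e\})$ is admissible. Apply Proposition \ref{step} to it, and then to the pairs of
Lemma \ref{bumps} with $\chi=1$. This deforms $f$, relative to $Q_0\times\bar D$, to a family that is thick over $\bar D$, and in
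particular of class $\cA^r$. Theorem \ref{main} is now proved.

If $Q_0=Q$, the deformation is constant. So we have also shown that every family of class $\cA^r$ on $Q\times\bar D$ is thick over $\bar D$.

{\em Part 2: The general case.}
Only the first pair has to be changed. By Theorem \ref{Mergelyan} and the convexity of $K$, there is a function
$\sigma=\sum|g_i|^2$, with finitely many $g_i$ holomorphic near $\bar D$, such that $\sigma<1$ on $K$ and $\sigma>4$ on $\bar D\setminus U$.
Let $\mu\ge0$ be a smooth convex function on $\R$ that vanishes exactly on $(-\infty,3]$, and put $\rho'=\rho+a\,\mu(\sigma)$.
Choose $a>0$ so large that $\rho'>0$ on $\bar D\setminus U$. By Sard's theorem we may also take $a$ to be a regular value of
$-\rho/\mu(\sigma)$ on $D\cap\{\sigma>3\}$. Then $\rho'$ is strongly plurisubharmonic, and $d\rho'\ne0$ where $\rho'=0$.

Let $\chi\colon S\to[0,1]$ be smooth, with $\chi=0$ on $\{\sigma\le1\}$ and $\chi=1$ on $\{\sigma\ge2\}$. For small $\e>0$ set
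\[
	A=\{\rho'+\e\chi\le0\},\qquad B=\{\rho\le-\e\}.
\]
Over $\{\sigma\le3\}$ we have $\rho'=\rho$ and $B\subset A$. Over $\{\sigma\ge2\}$ we have $\chi=1$ and $A\subset B$.
Hence $A\setminus B$ and $B\setminus A$ have disjoint closures, and
\[
	A\cup B=\{\rho+\e\chi\le0\},\qquad A\cap B=\{\rho'\le-\e\}.
\]
All four sets are strongly pseudoconvex bodies. The sets $B$ and $A\cap B$ are $\cO(D)$-convex, being compact sublevel sets of
plurisubharmonic functions on $D$. Thus $(A,B)$ is admissible.

Since $A\subset U$, the family $f$ is of class $\cA^r$ on $Q\times A$. By Part 1, applied with $A$ in place of $\bar D$, it is thick over $A$.
Now apply Proposition \ref{step} to $(A,B)$, then to the pairs of Lemma \ref{bumps}, and concatenate the homotopies.
Each of them is constant on $Q_0\times\bar D$, and on $Q\times A$ it is of class $\cA^r$ and arbitrarily $\cC^r$-small.
As $A$ contains $\bar D\cap\{\sigma<1\}$, the theorem holds with $V=U\cap\{\sigma<1\}$.
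\end{proof}

Taking for $(Q,Q_0)$ a ball and its boundary sphere shows that the inclusion of $\Gamma^r_\cA(D,X)$ in the space of continuous sections
is a weak homotopy equivalence. A parametric result of this kind for Zygmund classes is given in \cite{F26}.
We have not treated two other results of \cite{DF2} that Theorem \ref{main-bis} does not need: sprays in $\cA^r_Y(D)$-bundles whose fiber
lacks CAP, and approximation of maps from Riemann surfaces to singular spaces.

\end{document}
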